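\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp gap for the squeezing function]{The sharp gap for the
squeezing function at smooth boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth boundary point of a bounded domain in $\C^n$ is strictly
pseudoconvex once the lower limit of the squeezing function there exceeds
$2/\sqrt5$. No convexity, pseudoconvexity or finite type is assumed, and the
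constant is best possible in every dimension $n\ge2$. The corresponding
threshold for finite type is $1/\sqrt2$. For $C^{2,\alpha}$ boundaries we obtain
an explicit gap of the optimal order in $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\B(r)$ for the ball of radius $r$ about the origin of $\C^n$, where
$n\ge2$, and put $\B=\B(1)$. The \emph{squeezing function} of a bounded domain
$\Omega\subset\C^n$ is
\[
s_\Omega(q)=\sup\{r:\ \B(r)\subset F(\Omega),\ F\colon\Omega\to\B
\text{ injective holomorphic},\ F(q)=0\}.
\]
This biholomorphic invariant grew out of \cite{LSY,Yeung}. Its behavior on
strictly pseudoconvex domains is known.

\begin{thm}[\cite{DGZ,DFW}]\label{known}
If $\Omega$ is strictly pseudoconvex with $C^2$ boundary, then
$s_\Omega(q)\to1$ as $q\to\partial\Omega$.
\end{thm}

Forn{\ae}ss asked whether, conversely, a smooth boundary point at which
$s_\Omega$ tends to $1$ must be strictly pseudoconvex. This fails for $C^2$
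boundaries \cite{FW}. Joo and Kim \cite{JK} proved it for pseudoconvex domains
of finite type in $\C^2$. Nikolov \cite{Nik} proved it at $h$-extendible points,
where one nontangential sequence suffices; see also \cite{MV,NV}. Very recently
Qin \cite{Qin} proved it for all bounded pseudoconvex domains whose boundary is
$C^{2,\alpha}$ near the point, using only the limit along the normal.

For \emph{convex} domains with $C^\infty$ or $C^{2,\alpha}$ boundary, Zimmer
\cite{Z1,Z2} showed more: it is enough that $s_\Omega\ge1-\eps$ near the
boundary, for an unspecified $\eps>0$ depending on $n$ and $\alpha$. Qin notes
that his theorem does not give such a gap. This leaves the following problem.

\begin{question}\label{Q}
Is there a constant $s<1$ such that $s_\Omega>s$ near a smooth boundary point
forces strict pseudoconvexity, without any convexity? What is the best one?
\end{question}

Our main result answers both parts. We denote by $p_t$ the point at distance $t$
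from $p\in\partial\Omega$ on the inner normal.

\begin{thm}\label{main}
Let $\Omega\subset\C^n$ be a bounded domain whose boundary is $C^5$ near $p$. If
\[
\liminf_{\Omega\ni q\to p}s_\Omega(q)>\frac2{\sqrt5},
\]
then $\partial\Omega$ is strictly pseudoconvex at $p$. If $\Omega$ is
pseudoconvex and its whole boundary is $C^2$, it suffices to take the lower limit
along the points $p_t$.

The constant cannot be lowered: the weakly pseudoconvex domain
$\{|z_1|^2+\dots+|z_{n-1}|^2+|z_n|^4<1\}$ has squeezing function at least
$2/\sqrt5$ at every point.
\end{thm}

With Theorem \ref{known}, this shows that for a smoothly bounded domain
$\liminf_{q\to\partial\Omega}s_\Omega(q)$ never lies in $(2/\sqrt5,1)$.

The proof goes through an estimate of the Kobayashi metric $k=k_\Omega$ that needs
only two derivatives. Let $\partial\Omega$ be $C^2$ near $p$, and let $0<s<1$.
We call $\Omega$ \emph{$s$-squeezed at $p$} if one of the following holds:
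\begin{enumerate}
\item[(A)] $\liminf_{q\to p}s_\Omega(q)>s$;
\item[(B)] $\Omega$ is pseudoconvex with $C^2$ boundary, and
$\liminf_{t\to0}s_\Omega(p_t)>s$;
\item[(C)] $\partial\Omega$ is pseudoconvex near $p$, and
$\lim_{t\to0}s_\Omega(p_t)=1$.
\end{enumerate}
Each condition persists when $s$ is increased slightly. For $1/\sqrt2<s<1$ define
the positive numbers
\[
\beta(s)=\sup_{0<x<1}\frac{\log(x+s^{-2}-1)}{2\log(sx)},\qquad
\beta^*(s)=\sup_{0<x<1}\frac{\log(x+s^{-2}-1)}{2\log x}.
\]

\begin{thm}\label{second}
Let $\Omega$ be $s$-squeezed at $p$, where $1/\sqrt2<s<1$. For every
$\beta<\beta(s)$ there is $c>0$ with $k(p_t;v)\ge c\,t^{-\beta}|v|$ for all
small $t$ and all $v\in\C^n$. Moreover:
\begin{enumerate}
\item If $\partial\Omega$ is $C^\infty$ near $p$, the D'Angelo type \cite{DAN}
of $p$ is at most $1/\beta(s)$.
\item If $\partial\Omega$ is $C^{2,\alpha}$ near $p$, $0<\alpha\le1$, and
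$s=1-\alpha/20$, then $p$ is strictly pseudoconvex.
\end{enumerate}
\end{thm}

Case (C) of part (2) contains Qin's theorem, and cases (A) and (B) remove
convexity from Zimmer's. Section \ref{remarks} shows that $1/\sqrt2$ is sharp,
that $\alpha/20$ cannot be replaced by $\alpha/4$, and that the global
hypothesis in (B) cannot be dropped. It also gives the exact $C^{2,\alpha}$
threshold along the normal for convex domains. We have not determined the exact
$C^{2,\alpha}$ threshold for nonconvex domains.

The idea of reading the boundary from growth exponents along the normal is
Zimmer's \cite{Z2}. As in \cite{Qin}, we first exclude analytic discs, and then
use translations along the complex normal at scales chosen by an extremal
principle. The scaling limit in \cite{JK,Qin} is the ball, which is no longer so
when $s_\Omega$ stays below $1$. Instead we apply the maximum principle on the
normal line to a vector and a covector together. This gives the exponent
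$\beta(s)$, which is just large enough to reduce Theorem \ref{main} to an
inequality for plurisubharmonic quartics. That inequality substitutes for a
supporting hypersurface, which need not exist \cite{KN}.

\section{Construction of the scaling sequence}

In Sections 2--4, $\Omega$ is $s$-squeezed at $p$ and $1/\sqrt2<s<1$. Fix $s'>s$
for which this is still true. Take unitary coordinates
$(w,z)\in\C\times\C^{n-1}$ with $p=0$ and outer normal $e=(1,0)$, so that
$p_t=-te$. Let $\delta$ be the distance to $\partial\Omega$ and $\rho$ the signed
distance, negative in $\Omega$. Let $\D$ be the unit disc and
$\HH=\{\re\lambda<0\}$. The letters $c,C$ denote positive constants that may
change from line to line.

A \emph{chart at $q_0$} is an injective holomorphic $F\colon\Omega\to\B$ with
$F(q_0)=0$ and $F(\Omega)\supset\B(s')$. Comparison with the metrics of $\B$ and
$\B(s)$ gives
\begin{equation}\label{basic}
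\frac{|dF(q)v|}{\sqrt{1-|F(q)|^2}}\le k(q;v)\le
\frac{|dF(q)v|}{s\,(1-|F(q)|^2/s^2)},
\end{equation}
the second inequality holding when $|F(q)|<s$. For small $t$ fix a chart $F_t$ at
$p_t$, and let $G_t$ be its inverse on $\B(s')$. Cauchy's estimate for
$F_t\circ\varphi$ and \eqref{basic} show that, for holomorphic
$\varphi\colon\D\to\Omega$,
\begin{equation}\label{order}
\varphi(\zeta)=p_t+v\zeta^\nu+O(\zeta^{\nu+1})\quad\Longrightarrow\quad
k(p_t;v)\le1/s.
\end{equation}
Also, for every $A>0$ and all sufficiently small $q\in\C^n$ and $\tau\in\C$,
\begin{equation}\label{cone}
|\im\tau|\le-A\re\tau\quad\Longrightarrow\quad
\rho(q+\tau e)\le\rho(q)+\tfrac12\re\tau .
\end{equation}

The boundary is pseudoconvex near $p$ also in case (A). Indeed, if the Levi form
had a negative eigenvalue at a nearby point $q$, all charts would extend
holomorphically, with the same bound, to a fixed neighborhood of $q$. For a
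chart $F$ at a point close to $q$, the compact set
$F^{-1}(\overline{\B(s)})\subset\Omega$ would then accumulate at $q$.

Near a pseudoconvex $C^2$ boundary point, $r=-\log\delta$ is plurisubharmonic by
Oka's lemma, and there is a plurisubharmonic function
\begin{equation}\label{DF}
\psi=-\delta^\eta e^{-\eta K|q|^2}\qquad(\eta,K>0).
\end{equation}
This is the local form of \cite{DF}. To see it, note that the Levi form $L_\rho$
is nonnegative on $\ker\partial\rho$ by Oka's lemma. Hence
$L_r(Y)\ge|\partial r(Y)|^2-C|Y||\partial r(Y)|$, and $r_1=r+K|q|^2$ satisfies
$L_{r_1}\ge\eta|\partial r_1|^2$ for large $K$ and small $\eta$.

\begin{lem}\label{harnack}
There is a neighborhood $U$ of $p$ with the following property. Let
$G\colon\B(s')\to\Omega$ be holomorphic, and let
$X\subset\overline{\B(s)}$ be connected with $0\in X$ and $G(X)\subset U$. Then
$\delta\circ G\ge c_\eps\,\delta(G(0))^{1+\eps}$ on $X$ for each $\eps>0$, where
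$c_\eps>0$ does not depend on $G$ or $X$.
\end{lem}

\begin{proof}
Take $U$ relatively compact in a neighborhood where \eqref{DF} is available. The
maps $G$ are uniformly Lipschitz near $\overline{\B(s)}$. So there is a fixed
$r_0>0$ such that $-\psi\circ G$ is positive and plurisuperharmonic within
distance $2r_0$ of any $\xi\in X$. It is at least $cd^\eta$ within distance $cd$
of $\xi$, where $d=\delta(G(\xi))$. Comparing with $\log(2r_0/|\zeta|)$ on complex
lines through $\xi$, we see that it is at least $cd^\eta/\log(C/d)$ within
distance $r_0$. There $\delta\circ G\ge c_\eps d^{1+\eps}$ for every $\eps>0$.
Any two points of $X$ are joined in $X$ by a chain with steps shorter than $r_0$,
and the number of steps in a shortest chain is bounded in terms of $r_0$ and $n$.
Iteration gives the lemma.
\end{proof}

The next fact is classical (cf.\ \cite{BF}, and \cite{Qin} for a similar use).
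We prove it in the $C^2$ setting.

\begin{lem}\label{field}
Let $\gamma\colon\D\to\partial\Omega$ be holomorphic with $\gamma(0)=p$, and let
$\partial\Omega$ be $C^2$ and pseudoconvex near $\gamma(\D)$. There is a
holomorphic $V\colon\D\to\C^n$ with $V(0)=e$ and $\partial\rho_\gamma(V)>0$.
\end{lem}

\begin{proof}
Put $\omega=\partial\rho_\gamma$. Since $\gamma'$ is a null vector of the
semidefinite Levi form, $\partial\omega/\partial\bar\zeta$ vanishes on
$\ker\omega$. Thus $\omega=\exp(g)\,\omega_0$, with $g\in C^1$ and $\omega_0$
holomorphic and nowhere zero. Choose a holomorphic $V_0$ with $\omega_0(V_0)=1$
and $V_0(0)\in\C e$. It suffices to show that $\im g$ is harmonic, for then
$V=\exp(h)V_0$ works for a suitable holomorphic $h$.

Let $h$ be holomorphic on a subdisc on which $\chi=\im(g+h)$ satisfies
$|\chi|<\pi/2$. As $\eps\downarrow0$,
\[
\eps^{-1}\delta\bigl(\gamma-\eps\exp(h)V_0\bigr)\to2\exp(\re(g+h))\cos\chi
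\]
locally uniformly. By Oka's lemma, $-\re g-\log\cos\chi$ is subharmonic. If
$\im g$ is not harmonic, we can choose a small disc and $h$ so that $\chi$ is
small, vanishes on the boundary circle, and is not identically zero. Say
$\max\chi>0$. Add to $h$ a constant $ia$ with $a\uparrow\pi/2-\max\chi$. The
subharmonic function then blows up at an interior point while staying bounded on
the circle, which is impossible.
\end{proof}

\begin{prop}\label{shrink}
If $\varphi_j\colon\D\to\Omega$ are holomorphic and $\varphi_j(0)\to p$, then
$\varphi_j\to p$ locally uniformly. In particular $G_t\to p$ locally uniformly
as $t\to0$.
\end{prop}

\begin{proof}
Suppose some subsequence has a nonconstant limit. Translating a small piece of it
by $-te$ and using \eqref{cone} and \eqref{order}, we find $v\ne0$ with
$k(p_t;v)\le1/s$ for all small $t$. Hence
\[
R=\limsup_{t\to0}\,\sup\{|\varphi'(0)|:\ \varphi\colon\D\to\Omega
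\text{ holomorphic},\ \varphi(0)=p_t\}>0 .
\]
Let $\gamma$ be a limit of such discs with $|\gamma'(0)|=R$. By \eqref{DF} and
the maximum principle, $\gamma(\D)\subset\partial\Omega$ in case (B). In cases
(A) and (C) this holds after restricting $\gamma$ to a small disc and rescaling.

Take $V$ from Lemma \ref{field} and fix $\theta<1$. Then
$\gamma(\zeta)+wV(\zeta)\in\Omega$ whenever $|\zeta|\le\theta$ and $w$ lies in a
small disc $\Delta=\{\re w<-C|w|^2\}$. Put
\[
v(w)=\gamma'(0)+wV'(0),\qquad u(w)=k(we;v(w)).
\]
Then $c\le u\le1/\theta$ on $\Delta$. For $0<a<1$ the region
$\Delta_a=\{\re w<-|w|^{1+a}\}$ is contained in $\Delta$ near $0$.

\smallskip
\emph{Claim. Let $0<a<b<1$, and let $w_j\to0$ in $\Delta_a$ with
$s_\Omega(w_je)>s'$. Suppose that, for large $j$, $u\le Ku(w_j)$ on the part of
$\Delta_b$ in a fixed neighborhood of $0$. Then $s\le K\sqrt{1-s^2}$.}

\smallskip
Put $t=-\re w_j$ and
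\[
Q=\{w:\ \re w<-t^{1+\eta},\ |w-w_j|<t^{1-\eta}\}.
\]
If $\eta>0$ is small enough in terms of $a$ and $b$, then
$\overline Q\subset\Delta_b$ for large $j$, and $\delta(we)$ is comparable to
$-\re w$ on $\overline Q$. Let $F$ be a chart at $w_je$, and let $Q'$ be the
component of $\{w\in Q:|F(we)|<s\}$ containing $w_j$. By Lemma \ref{harnack},
$\overline{Q'}$ misses the straight side of $Q$ for large $j$. For $\eps>0$
consider the holomorphic map
\[
H(w)=\Bigl(\frac{2t}{w_j+2t-w}\Bigr)^{\eps}\,\frac{dF(we)v(w)}{u(w_j)} .
\]
By \eqref{basic}, $|H(w_j)|\ge s$, and $|H|\le2^\eps K\sqrt{1-s^2}$ where
$|F(we)|=s$. On the circular side of $Q$, $H\to0$ uniformly as $j\to\infty$. The
maximum principle on $Q'$ gives the claim as $\eps\to0$.

\smallskip
In case (B) we have $\liminf_{t\to0}u(-t)\ge1$ by the choice of $R$. So the claim
applies to real $w_j$ with $K=\theta^{-2}$, which is as close to $1$ as we wish.
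In case (A), the function $u^*(a)=\limsup_{\Delta_a\ni w\to0}u(w)$ is monotone
and lies in $[c,1/\theta]$. For any $K>1$ there are therefore $a<b$ with
$u^*(b)<Ku^*(a)$, and we choose $w_j$ with $u(w_j)\to u^*(a)$. In both cases
$s^2\le1/2$, a contradiction. In case (C) the claim applies with the fixed
constant $K=1/(c\theta)$ and with $s$ arbitrarily close to $1$, again a
contradiction.
\end{proof}

By Proposition \ref{shrink} and \eqref{cone}, almost extremal discs centered near
$p$ can be translated after a slight shrinking of $\D$. Thus, for each fixed $A$,
\begin{equation}\label{mono}
k(q+\tau e;v)\le(1+o(1))\,k(q;v)\qquad\text{if }|\im\tau|\le-A\re\tau,
\end{equation}
as $\Omega\ni q\to p$ and $\tau\to0$, uniformly in $v$.

We scale only the normal line. The \emph{scaling sequence} consists of the
holomorphic maps
\[
f_t(\lambda)=F_t(t\lambda e),\qquad
M_t(\lambda)=dF_t(t\lambda e)\circ dF_t(p_t)^{-1}.
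\]
They are defined on any given compact subset of $\HH$ once $t$ is small, and
$f_t(-1)=0$, $M_t(-1)=I$.

\section{Convergence of the scaling sequence}

\begin{prop}\label{doubling}
There are $t_0,C>0$ such that, for $0<t\le T\le t_0$ and all $v$,
\[
\tfrac12k(p_T;v)\le k(p_t;v)\le C(T/t)^Ck(p_T;v).
\]
\end{prop}

\begin{proof}
The first inequality follows from \eqref{mono}. Put $\ell=21/20$ and
\[
m(t)=\log|\det dF_t(p_t)|-\log|\det dF_{\ell t}(p_{\ell t})| .
\]
The singular values of $dF_{\ell t}(p_{\ell t})\,dF_t(p_t)^{-1}$ are bounded
above. If $m$ is bounded above, they are also bounded below. Then
$k(p_t;\cdot)\le Ck(p_{\ell t};\cdot)$, and the proposition follows.

On $D=\{|\lambda+1|<1/6\}$ the Schwarz lemma gives $|f_t|\le1/3<s/2$. So
$k(t\lambda e;v)$ is uniformly comparable to $|dF_t(t\lambda e)v|$ there. The
harmonic function $H_t(\lambda)=\log|\det dF_t(t\lambda e)|$ therefore satisfies
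\[
H_t(-1)-H_t(-\ell)=m(t)+O(1),\quad H_t(-\ell)-H_t(-\ell^2)=m(\ell t)+O(1).
\]
By \eqref{mono}, for each $\eta>0$ and all small $t$, we also have
$H_t(\lambda)\le H_t(\lambda')+C$ whenever $\lambda,\lambda'\in D$ and
$\re\lambda\le\re\lambda'-\eta$.

Suppose $t_j\to0$ and $m(t_j)\to\infty$, and put
$h_j=(H_{t_j}-H_{t_j}(-\ell))/m(t_j)$. Then $h_j(-\ell)=0$ and $h_j(-1)\to1$. The
$h_j$ are locally bounded above on $D\cap\{\re\lambda<-1\}$ and locally bounded
below on $D\cap\{\re\lambda>-\ell\}$. By Harnack's inequality they are locally
bounded on both sets, hence on $D$. Any limit $h$ satisfies
$h(\lambda)\le h(\lambda')$ for $\re\lambda<\re\lambda'$. It thus depends only on
$\re\lambda$, and is affine. Consequently $m(\ell t_j)/m(t_j)\to\ell>1$.

It follows that there are $t_1,m_1$ such that $m(\ell t)\ge m(t)$ whenever
$t\le t_1$ and $m(t)\ge m_1$. As $m$ is bounded on $[t_1,\ell t_1]$, it is bounded
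above on $(0,t_1]$.
\end{proof}

By Proposition \ref{doubling} and \eqref{mono}, $k(t\lambda e;\cdot)$ is
comparable to $k(p_t;\cdot)$ for small $t$, locally uniformly in $\lambda\in\HH$.
So $M_t$ is locally bounded, by \eqref{basic}. Hence every sequence $t_j\to0$ has
a subsequence along which
\[
f_{t_j}\to f\colon\HH\to\B,\qquad M_{t_j}\to M\colon\HH\to GL_n(\C)
\]
locally uniformly. The invertibility of $M$ follows from Hurwitz's theorem.

\begin{prop}\label{normal}
For small $t$ we have $c/t\le k(p_t;e)\le2/t$.
\end{prop}

\begin{proof}
The upper bound is clear. Put $\kappa(t)=t\,k(p_t;e)$, and consider a sequence
$t_j\to0$ with $\kappa(t_j)\to0$ and scaling limit $(f,M)$. Since
$|f_t'(\lambda)|\le t\,k(t\lambda e;e)$, we have $f\equiv0$. For $u\in\C^n$ put
$v_j=dF_{t_j}(p_{t_j})^{-1}u$. By \eqref{basic}, all limit points of
$k(t_j\lambda e;v_j)$ lie between $|M(\lambda)u|$ and $|M(\lambda)u|/s$.

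By \eqref{mono} and continuity, $\|M(-\frac18)M(\lambda)^{-1}\|\le1/s$ on the line
$\re\lambda=-\frac18$. To the left of that line the same function grows at most
polynomially, by Proposition \ref{doubling} and \eqref{mono}. The
Phragm\'en--Lindel\"of principle, evaluated at $\lambda=-1$, gives
$\|M(-\frac18)\|\le1/s$. Therefore
$k(p_{t_j/8};e)\le(s^{-2}+o(1))\,k(p_{t_j};e)$, where $s^{-2}<2$.

We conclude that there is $\eta>0$ such that $\kappa(t/8)\le\kappa(t)/2$ whenever
$t<\eta$ and $\kappa(t)<\eta$. If one such $t$ existed, iteration would give
$\int_0^tk(p_\tau;e)\,d\tau<\infty$. For small $T$ we would then have
$|F_T(p_\tau)|\le s$ for all $\tau<T$. This is absurd, because
$G_T(\overline{\B(s)})$ is compact in $\Omega$.
\end{proof}

\section{Growth of the Kobayashi metric}

We shall obtain a better exponent under the additional condition
\begin{equation}\label{N}
\liminf_{t\to0}\,2t\,|dF_t(p_t)e|\ge s .
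\end{equation}

\begin{prop}\label{growth}
Assume either that $0<\beta<\beta(s)$, or that \eqref{N} holds and
$0<\beta<\beta^*(s)$. Then there are $c,t_0>0$ such that
\[
k(p_t;v)\ge c\,(T/t)^\beta\,k(p_T;v)\qquad(0<t\le T\le t_0,\ v\in\C^n).
\]
\end{prop}

\begin{proof}
It suffices to find $L>1$ with $k(p_{T/L};\cdot)\ge L^\beta k(p_T;\cdot)$ for all
small $T$. If there is none, there are $T_j\to0$ and vectors $v_j$ with
\[
k(p_{T_j/j};v_j)<j^\beta k(p_{T_j};v_j).
\]

\emph{Step 1: the functions $V_j$.} For a covector $\omega$ put
$\|\omega\|_q=\sup_{v\ne0}|\omega(v)|/k(q;v)$. Let $\omega_je$ denote the
orthogonal projection onto $\C e$ for the Hermitian norm $|dF_t(p_t)\,\cdot\,|$
with $t=T_j/j$. Then $\omega_j(e)=1$, and \eqref{basic} and Proposition
\ref{normal} give
\[
\|\omega_j\|_{p_{T_j/j}}\le CT_j/j,\qquad \|\omega_j\|_{p_{T_j}}\ge T_j/2 .
\]
In the first case choose $\eps>0$ with $\beta_1=\beta+2\eps<\beta(s)$, and put
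\[
V_j(t)=\log k(p_t;v_j)+\beta_1\log\|\omega_j\|_{p_t}-\eps\log t .
\]
In the second case choose $\eps>0$ with $\beta_1=\beta+\eps<\beta^*(s)$, and put
\[
V_j(t)=\log k(p_t;v_j)+\beta_1\log t .
\]
In both cases, using Proposition \ref{doubling},
\begin{equation}\label{V}
\begin{split}
V_j(T_j)-V_j(T_j/j)&\ge\eps\log j-C,\\
|V_j(t)-V_j(t')|&\le C(1+|\log(t/t')|).
\end{split}
\end{equation}

\emph{Step 2: choice of scales.} Choose $t_j\in[T_j/j,T_j]$ at which
$V_j(t)-(t/T_j)\log j$ is within $1/j$ of its supremum on this interval. Put
$b_j=(t_j/T_j)\log j$. Comparison with $t=T_j/\log j$ gives
\[
V_j(t_j)-b_j\ge V_j(T_j)-C\log\log j
\]
for large $j$. By \eqref{V} this forces both $t_j/T_j\to0$ and
$jt_j/T_j\to\infty$. Hence, for each $\tau>0$ and all large $j$,
\[
V_j(\tau t_j)-V_j(t_j)\le b_j(\tau-1)+1/j .
\]
Taking $\tau=1/2$ shows that $b_j$ is bounded. Pass to a subsequence along which
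$b_j\to b$, the scaling sequence at $t_j$ converges to $(f,M)$, and
\[
\frac{dF_{t_j}(p_{t_j})v_j}{k(p_{t_j};v_j)}\to u,\qquad
\frac{\omega_j\circ dF_{t_j}(p_{t_j})^{-1}}{\|\omega_j\|_{p_{t_j}}}\to l .
\]
By \eqref{basic}, $|u|\ge s$ and $|l|\ge1$. Write $\lambda=(\zeta-1)/(\zeta+1)$
with $\zeta\in\D$, and
\[
\tau=-\re\lambda=(1-|\zeta|^2)/|1+\zeta|^2 .
\]

\emph{Step 3: the first case.} For fixed $\lambda$ and $\eta>0$, \eqref{mono} gives
\begin{align*}
k(t_j(\lambda-2\eta)e;v_j)&\le(1+o(1))\,k(p_{(\tau+\eta)t_j};v_j),\\
\|\omega_j\|_{t_j\lambda e}&\le(1+o(1))\,\|\omega_j\|_{p_{(\tau+\eta)t_j}} .
\end{align*}
Bound the left sides from below by the first and the second inequality of
\eqref{basic}, respectively, and use Step 2. Letting $j\to\infty$ and then
$\eta\to0$, we get, wherever $|f|<s$,
\[
\log\frac{|Mu|}{\sqrt{1-|f|^2}}
+\beta_1\log\Bigl(s\bigl(1-\tfrac{|f|^2}{s^2}\bigr)|lM^{-1}|\Bigr)
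\le\eps\log\tau+b(\tau-1).
\]
The function
\[
S=\log|Mu|+\beta_1\log|lM^{-1}|+b(1+\re\lambda)+2\eps\log|1+\zeta|
\]
is subharmonic on $\D$, and $S(0)\ge\log s$. Where $|f|<s$ it satisfies
\[
S\le\eps\log(1-|\zeta|^2)+\tfrac12\log(1-|f|^2)
-\beta_1\log\bigl(s(1-|f|^2/s^2)\bigr).
\]
Since $\beta_1<\beta(s)$, there is $x\in(0,1)$ with
\[
\tfrac12\log(1-s^2+s^2x)-\beta_1\log(sx)<\log s .
\]
Consider the open set $\{|f|^2<s^2(1-x)\}$, which contains $\zeta=0$. On its
boundary in $\D$, $S$ is at most the left side of the last inequality. As
$|\zeta|\to1$ within the set, $S\to-\infty$. This contradicts the maximum
principle.

\emph{Step 4: the second case.} The same passage to the limit gives
\[
|Mu|\le\sqrt{1-|f|^2}\;\tau^{-\beta_1}\exp(b(\tau-1))\quad\text{on }\D .
\]
So the holomorphic map $g=(1+\zeta)^{-2\beta_1}\exp(b(1+\lambda))\,Mu$ satisfies
\[
|f|^2+(1-|\zeta|^2)^{2\beta_1}|g|^2\le1 .
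\]
We have $|g(0)|\ge s$, and \eqref{N} says that $|df/d\zeta|\ge s$ at $\zeta=0$.
Averaging over $|\zeta|^2=1-x$ yields $s^2(1-x)+s^2x^{2\beta_1}\le1$ for all
$x\in(0,1)$. This means $\beta_1\ge\beta^*(s)$, a contradiction.
\end{proof}

The estimate has a nonlinear counterpart.

\begin{cor}\label{size}
If $0<\beta<\beta(s)$, then $|G_t-p_t|\le Ct^\beta$ on $\overline{\B(s)}$ for
small $t$.
\end{cor}

\begin{proof}
Fix $s<s_1<s'$ and $\beta<\beta_1<\beta(s)$. For $t\le T\le t_0$, with $t_0$
small, Proposition \ref{shrink} and \eqref{cone} allow us to define
\[
\Phi_{t,T}\colon\B(s_1)\to\B,\qquad
\Phi_{t,T}(\xi)=F_T\bigl(G_t(\xi)-(T-t)e\bigr).
\]
These maps fix $0$, and $\Phi_{t,T'}=\Phi_{T,T'}\circ\Phi_{t,T}$ wherever
$|\Phi_{t,T}|<s_1$. Proposition \ref{growth} gives
$\|d\Phi_{t,T}(0)\|\le C(t/T)^{\beta_1}$. By Cauchy's estimates there are $L>1$
and $r_0\in(0,s)$, independent of $t$, with
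$|\Phi_{t,Lt}(\xi)|\le L^{-\beta}|\xi|$ for $|\xi|\le r_0$. Thus
$|\Phi_{t,L^Nt}|\le L^{-N\beta}r_0$ on $\overline{\B(r_0)}$ as long as
$L^Nt\le t_0$.

By the three circles theorem, there is a fixed $N_0$ such that
$\Phi_{t,L^{N_0}t}$ maps $\overline{\B(s)}$ into $\overline{\B(r_0)}$. Hence
$|\Phi_{t,T}|\le Ct^\beta$ on $\overline{\B(s)}$ for $T=L^Nt\in(t_0/L,t_0]$.
Finally $G_t-p_t=G_T\circ\Phi_{t,T}-G_T(0)$, and the maps $G_T$ are uniformly
Lipschitz near $0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

Suppose a holomorphic germ $\varphi(\zeta)=v\zeta^\nu+\cdots$, $v\ne0$, satisfies
$\rho\circ\varphi=O(|\zeta|^{m\nu})$. We then say that it has \emph{contact $m$}.
By \eqref{cone}, $\varphi(\zeta)-te\in\Omega$ for $|\zeta|\le ct^{1/(m\nu)}$. So
\eqref{order} gives
\begin{equation}\label{contact}
k(p_t;v)\le Ct^{-1/m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}]
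The metric estimate is Proposition \ref{growth} with $T=t_0$. Together with
\eqref{contact} it shows that $m\le1/\beta(s)$ for every germ of contact $m$.
This proves (1).

For (2), let $v\ne0$ be a Levi null vector at $p$. Then $\zeta v+a\zeta^2e$ has
contact $2+\alpha$ for a suitable $a\in\C$. For $s=1-\alpha/20$ we have
$\eps:=s^{-2}-1\le0.109\,\alpha$. The choice $x=1/3$ gives
\[
\beta(s)\ge\frac{\log3-3\eps}{2\log3+\eps}>\frac1{2+\alpha},
\]
because $(7+3\alpha)\eps\le1.09\,\alpha<\alpha\log3$. This is a contradiction.
\end{proof}

For Theorem \ref{main} we need the following inequality. We write $dm$ for
normalized arc length on $\partial\D$, and a dot for $d/d\zeta$.

\begin{lem}\label{quartic}
Let $P(z',z'')$ be a real plurisubharmonic polynomial with
$P(r^2z',rz'')=r^4P(z',z'')$ for all real $r$. If $z=(z',z'')$ is holomorphic
near $\overline\D$ and $z(0)=\dot z(0)=0$, then
\[
\int_{\partial\D}|1+\zeta|^2P(z(\zeta))\,dm\ge0 .
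\]
\end{lem}

\begin{proof}
For $|\eta|=1$ the function $r(\zeta)=\eta^{-1/2}(1+\zeta)(\eta+\zeta)/\zeta$ is
real on $\partial\D$. The map $(r^2z',rz'')$ is holomorphic near $\overline\D$,
since $z$ vanishes to second order at $0$. So $\psi=P(r^2z',rz'')$ is
subharmonic, and $\psi=O(|1+\zeta|^4)$. For $0<a<1$,
\[
\frac{\psi(-a)}{1-a^2}\le\int_{\partial\D}\frac{\psi}{|a+\zeta|^2}\,dm .
\]
On $\partial\D$ we have $\psi=|1+\zeta|^4|\eta+\zeta|^4P(z)$. Letting $a\to1$ we
obtain
\[
0\le\int_{\partial\D}|1+\zeta|^2|\eta+\zeta|^4P(z)\,dm .
\]
Now average over $\eta$. The mean of $|\eta+\zeta|^4$ is $6$ for every
$\zeta\in\partial\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis $\Omega$ is $s$-squeezed at $p$ for some $s>2/\sqrt5$. Taking
$x=1/4$ in the definitions gives
\[
\beta(s)>\frac{\log2}{\log20}>\frac29,\qquad\beta^*(s)>\frac14 .
\]
We know that $\partial\Omega$ is pseudoconvex near $p$. Suppose that its Levi
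form at $p$ is degenerate.

\emph{Normal form.} Make a change of coordinates $(w,z)\mapsto(w+h(z),Az)$, with
$A$ linear and $h=O(|z|^2)$ a polynomial. This fixes the normal line pointwise.
We can arrange that near $0$
\[
\Omega=\{\re w+\phi(z,\im w)<0\},\qquad\phi\in C^5,\quad\phi(0)=0,\quad d\phi(0)=0,
\]
and that the $4$-jet of $\phi(z,0)$ has no pluriharmonic terms and has quadratic
part $|z'|^2$. Here $z=(z',z'')$, and $z''$ has at least one component.

Give $z'$ the weight $2$ and $z''$ the weight $1$. Let $\mu=3$ if this jet has
terms of weight $3$, and $\mu=4$ otherwise. Let $P$ be its part of weight $\mu$.
As $\eps\to0$, the functions
$\eps^{-\mu}\phi(\eps^2z',\eps z'',\eps^\mu\im w)$ converge to $P$ locally in
$C^2$. So $P$ is plurisubharmonic. If $\mu=3$, then $P$ is a cubic in $z''$ whose
Levi form is odd and nonnegative. It is then pluriharmonic, which was excluded.
Hence $\mu=4$, and since $|z'||z|^3\le|z'|^2|z|+|z|^5$,
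\begin{equation}\label{nf}
\phi=P(z)+O\bigl(|z'|^2|z|+|z|^5+|w||z|+|w|^2\bigr).
\end{equation}
Moreover $P\ge\frac12|z'|^2-C|z''|^4$. A line through $0$ in the $z''$-space has
contact $4$. In view of \eqref{contact}, Proposition \ref{growth} and
$\beta^*(s)>1/4$, we reach a contradiction once we prove \eqref{N}.

\emph{Proof of \eqref{N}.} Put $a_t=s/|dF_t(p_t)e|$, and write the disc
$\zeta\mapsto G_t(\zeta a_t\,dF_t(p_t)e)$, $\zeta\in\D$, as $(w(\zeta),z(\zeta))$
in the new coordinates. Then
\[
w(0)=-t,\qquad\dot w(0)=a_t,\qquad z(0)=\dot z(0)=0 .
\]
Let $R=t^{2/9}$, so that $t\le R^4$. Corollary \ref{size} gives $|w|+|z|\le CR$
on $\D$. By \eqref{nf},
\[
\re w+\tfrac14|z'|^2\le CR^4+CR|w| .
\]
By the Borel--Carath\'eodory inequality, a bound $|w|\le CR^i$ with $i\le3$
therefore improves to $|w|\le CR^{i+1}$ on any smaller disc. Fix $\theta<1$. After
three such steps we have $|w|+|z'|^2\le C_\theta R^4$ for $|\zeta|\le\theta$. There
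\eqref{nf} now gives
\[
\re w+P(z)\le C_\theta R^5=C_\theta t^{10/9}.
\]
Apply Lemma \ref{quartic} to $z(\theta\zeta)$. We find
\[
\theta a_t-2t=\int_{\partial\D}|1+\zeta|^2\re w(\theta\zeta)\,dm
\le2C_\theta t^{10/9}.
\]
Letting $t\to0$ and then $\theta\to1$ proves \eqref{N}. Thus $p$ is strictly
pseudoconvex.

\emph{Sharpness.} For $m>2$ let
\[
E_m=\{(u,z)\in\C^{n-1}\times\C:\ |u|^2+|z|^m<1\}.
\]
The automorphisms of the ball in the variable $u$ lift to $E_m$. So every point
is equivalent to some $(0,b)$ with $0\le b<1$. The substitution
$z=(Z+b)/(1+bZ)$, $u=\sqrt{1-b^2}\,U/(1+bZ)$ sends this point to the origin, and
sends $E_m$ to
\begin{equation}\label{egg}
\{|Z|<1,\ |U|^2<(1-|Z|^2)Q\},\qquad Q=\frac{1-|z|^m}{1-|z|^2}.
\end{equation}
Let $m=4$, and define $a\ge0$ by $\tanh3a=2b/(1+b^2)$. Then $Q=1+|z|^2$ is a
constant multiple of $|1+bZ|^{-2}$ times
\begin{multline*}
\cosh a\,\bigl[(1+|Z|^2)\cosh3a+2\re Z\sinh3a\bigr]\\
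=|\cosh2a+Z\sinh2a|^2+|\sinh a+Z\cosh a|^2 .
\end{multline*}
Multiplying $U$ by a holomorphic function of $Z$ without zeros, we may therefore
replace $Q$ by $1+|g|^2$, where
\[
g(Z)=\frac{\sinh a+Z\cosh a}{\cosh2a+Z\sinh2a}.
\]
We claim that $(1-|Z|^2)|g|^2\le1/4$. After clearing the denominator, both sides
are affine in $\re Z$ for fixed $|Z|$. So we may assume that $Z=\tanh y$ is real.
The claim then reads
\[
2|\sinh(y+a)|\le\cosh y\cosh(y+2a)=1+\sinh^2(y+a)+\sinh^2a,
\]
which is true. Hence the new domain lies between $\B$ and $\B(\sqrt5/2)$, and
$s_{E_4}\ge2/\sqrt5$ everywhere. The boundary points $(u,0)$ are not strictly
pseudoconvex.
\end{proof}

\section{Remarks on the convex case and on the hypotheses}\label{remarks}

For $m>2$ put
\[
\sigma(m)=\Bigl(\max_{0\le x\le1}(1-x+x^{2/m})\Bigr)^{-1/2}
=\Bigl(1+\bigl(1-\tfrac2m\bigr)\bigl(\tfrac2m\bigr)^{2/(m-2)}\Bigr)^{-1/2}.
\]
Thus $\sigma(4)=2/\sqrt5$, and $\beta^*(s)>1/m$ exactly when $s>\sigma(m)$.

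\begin{thm}\label{convex}
Suppose that, near $p$, $\Omega$ lies on one side of its real tangent hyperplane
at $p$. If $\Omega$ is $\sigma(m)$-squeezed at $p$, then no holomorphic germ at
$p$ has contact $m$. In particular, if $\partial\Omega$ is $C^{2,\alpha}$ near $p$
and $\Omega$ is $\sigma(2+\alpha)$-squeezed at $p$, then $p$ is strictly
pseudoconvex. Under \textup{(B)} these constants are best possible.
\end{thm}

\begin{proof}
Choose $s>\sigma(m)$ such that $\Omega$ is $s$-squeezed at $p$. By Proposition
\ref{shrink}, the disc $G_t(\zeta a_t\,dF_t(p_t)e)$ used above lies in
$\{\re w<0\}$ for small $t$. The Schwarz lemma gives $a_t\le2t$, so \eqref{N}
holds. Now compare Proposition \ref{growth} with \eqref{contact}. For the last
statement, note that $\B\subset E_m\subset\B(1/\sigma(m))$ and that every point
$(u,0)\in E_m$ is equivalent to the origin. So $s_{E_m}\ge\sigma(m)$ along the
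normal at a boundary point with contact $m$.
\end{proof}

We do not know whether the supporting hyperplane can be dispensed with in
Theorem \ref{convex}. For $m=4$ and $C^5$ boundary it can, by Theorem \ref{main}.

The constants in Theorem \ref{second} are close to optimal. In \eqref{egg} we have
$1\le Q\le m/2$. So the weakly pseudoconvex $C^{2,\alpha}$ domain $E_{2+\alpha}$
has squeezing function at least $(1+\alpha/2)^{-1/2}>1-\alpha/4$ everywhere. The
product of the ball of $\C^{n-1}$ with $\D$ is homogeneous and lies between $\B$
and $\B(\sqrt2)$. Its squeezing function is therefore at least $1/\sqrt2$,
although it has smooth boundary points of infinite type. Hence $1/\sqrt2$ is the
exact threshold for finite type under (A).

Finally, no gap along the normal exists if the boundary is only assumed smooth
near $p$, as in \cite{Qin}. For $\eps>0$ consider
\[
\Omega_\eps=\Bigl\{(w,z)\in\D\times\C:\ |z|^2<\eps+\frac{1-|w|^2}{|1-w^2|}\Bigr\}.
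\]
The fraction equals $\cos\vartheta$, where $\vartheta=\arg\frac{1+w}{1-w}$ is
harmonic. Since $\log(\eps+\cos\vartheta)$ is concave in $\vartheta$, the bounded
domain $\Omega_\eps$ is pseudoconvex. It is invariant under
$w\mapsto(w+r)/(1+rw)$ for $-1<r<1$. The map $(w,z)\mapsto(w,z\sqrt{1-w^2})$
carries it to a domain between $\B$ and $\B(\sqrt{1+2\eps})$. Thus
$s_{\Omega_\eps}\ge(1+2\eps)^{-1/2}$ along the normal at $(1,0)$, although the
boundary is Levi flat near that point.

\end{document}
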